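\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathscr P}
\newcommand{\rs}[1]{\Big\|#1\Big\|_{L^2}}
\allowdisplaybreaks

\begin{document}

\title{Stochastic maximal $\g$-regularity without property $(\alpha)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Neerven, Veraar and Weis proved stochastic maximal $\g$-regularity for operators with a bounded $H^\infty$-calculus on UMD spaces with Pisier's property $(\alpha)$. We give a necessary and sufficient condition which is valid in every UMD space, and we identify the exact geometric hypothesis in their theorem. It is a contraction property $(\tau)$ for random sums indexed by trees. Under $(\tau)$, stochastic maximal $\g$-regularity is equivalent to a one-sided square function estimate. Without $(\tau)$ it fails for the vector-valued heat equation. Noncommutative $L^q$-spaces with $2\le q<\infty$ have $(\tau)$. We also construct a UMD space of type $2$ without $(\tau)$, so the one-sided property $(\alpha^+)$ does not suffice.
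\end{abstract}

\maketitle

\section{Introduction}

Maximal regularity estimates are the basis of the fixed point approach to parabolic stochastic evolution equations. Let $-A$ generate a bounded analytic semigroup $S$ on a UMD space $X$. The problem
\[
dU+AU\,dt=G\,dW_H,\qquad U(0)=0,
\]
is solved by the stochastic convolution $U(t)=S\diamond G(t)=\int_0^tS(t-s)G(s)\,dW_H(s)$. The operator $A$ has \emph{stochastic maximal $\g$-regularity} if
\begin{equation}\label{eq:SMR}
\|A^{\frac12}S\diamond G\|_{L^p(\Omega;\g(\R_+;X))}\le C\|G\|_{L^p(\Omega;\g(\R_+;H,X))}.
\end{equation}
For $X=L^q(\mu)$ the space $\g(\R_+;X)$ is the square function space $L^q(\mu;L^2(\R_+))$.

This notion was introduced by van Neerven, Veraar and Weis \cite{NVW} as an alternative to stochastic maximal $L^p$-regularity \cite{NVW12} which does not need type $2$. Their deterministic theorem is a characterisation and holds in all Banach spaces. Their stochastic theorem \cite[Theorem 4.4]{NVW} gives a sufficient condition: \eqref{eq:SMR} holds, along with space-time and trace estimates, if $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$ and $X$ has Pisier's property $(\alpha)$. In the $L^p$-theory, Lorist, van Neerven, Veraar and Weis \cite{LNVW} have recently shown that the geometric hypothesis used there is necessary. Their counterexamples are UMD Banach lattices. These have property $(\alpha)$ and therefore give no obstruction to \eqref{eq:SMR}.

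In this paper we determine what is needed for \eqref{eq:SMR}, both of the operator and of the space. Theorem \ref{thm:operator} shows that in an arbitrary UMD space, \eqref{eq:SMR} is equivalent to a square function estimate for $A$ along the branches of the dyadic tree. It also shows that \eqref{eq:SMR} by itself implies space-time regularity of all orders $\theta<\frac12$ and a trace estimate. Neither a functional calculus nor $\g$-sectoriality is assumed.

The corresponding condition on the space is the inequality
\begin{equation}\label{eq:tau}
\rs{\sum_{n\in N}\sum_{k=1}^m r_n\,r'_{k,P_k(n)}\,x_{nk}}\le C\rs{\sum_{n\in N}\sum_{k=1}^m r_n\,r'_k\,x_{nk}}.
\end{equation}
Here $r$ and $r'$ are independent Rademacher families, and $P_k(n)$ is the cell containing $n$ in the $k$-th member of a refining sequence of partitions of $N$. We call this \emph{property $(\tau)$}. Theorem \ref{thm:space} states that in a UMD space with $(\tau)$, the estimate \eqref{eq:SMR} holds if and only if
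\begin{equation}\label{eq:SF}
\|t\mapsto A^{\frac12}S(t)x\|_{\g(\R_+;X)}\le C\|x\|,\qquad x\in X.
\end{equation}
It also states that $1-\Delta$ on $L^q(\R^d;X)$ has stochastic maximal $\g$-regularity \emph{if and only if} $X$ has $(\tau)$. Both hypotheses of \cite{NVW} are thereby strictly weakened. Indeed, \eqref{eq:SF} does not imply a bounded $H^\infty$-calculus even in Hilbert space \cite{LM}. Moreover, the reflexive Schatten class $S^q$ has $(\tau)$ exactly for $q\ge2$, whereas it has $(\alpha)$ only for $q=2$.

If all cells are singletons, \eqref{eq:tau} is the one-sided property $(\alpha^+)$ of van Neerven and Weis \cite{NW}, which holds in all spaces of type $2$. As \eqref{eq:SMR} is a one-sided estimate, it is natural to expect that $(\alpha^+)$ is the right hypothesis, and the Schatten classes agree with this guess. It is false: Theorem \ref{thm:counter} provides a UMD space of type $2$ which fails $(\tau)$. A further comparison with earlier work is made in the last section.

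Vector spaces are real, and are complexified where spectral theory or the Fourier transform is used. The constants in $\lesssim$ and $\eqsim$ never depend on the vectors or processes being estimated, or on the number of terms in a sum.

\section{Preliminaries}

\subsection{Random sums and $\g$-norms}
The facts in this subsection can be found in \cite[Chapters 6--9]{HNVW2}. Let $X$ be a UMD space. We write $\|\cdot\|_{L^2}$ for the mean square norm of a random sum. Since $X$ has finite cotype, Rademacher and Gaussian sums have equivalent norms, and $R$-boundedness and $\g$-boundedness agree. By the Kahane--Khintchine inequalities, the exponent $2$ can be replaced by any finite exponent, in single and in double sums. The space $X$ has the \emph{triangular contraction property} \cite{KW}: for all real numbers $a_i,b_j$,
\begin{equation}\label{eq:triangle}
\rs{\sum_{i,j}\one_{\{a_i\le b_j\}}r_ir_j'x_{ij}}\lesssim\rs{\sum_{i,j}r_ir_j'x_{ij}}.
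\end{equation}
Pisier's \emph{property $(\alpha)$} is the equivalence $\|\sum r_{ij}x_{ij}\|_{L^2}\eqsim\|\sum r_ir_j'x_{ij}\|_{L^2}$, and \emph{property $(\alpha^+)$} is the inequality $\lesssim$ in it.

For a Hilbert space $\HH$, the space $\g(\HH,X)$ is the completion of $\HH\otimes X$ in the norm $\|\sum e_i\otimes x_i\|=\|\sum\g_ix_i\|_{L^2}$, where $(e_i)$ is orthonormal and $(\g_i)$ is a Gaussian sequence. It is again a UMD space. We put $\g(E;\HH,X)=\g(L^2(E;\HH),X)$ and $\g(E;X)=\g(L^2(E),X)$. Bounded operators between Hilbert spaces act boundedly on these spaces (the \emph{ideal property}). In particular, if $(f_i)$ is a \emph{Bessel family} in $\HH$, meaning that $\|\sum c_if_i\|\lesssim\|c\|_{\ell^2}$, then
\begin{equation}\label{eq:Bessel}
\Big\|\sum_if_i\otimes x_i\Big\|_{\g(\HH,X)}\lesssim\rs{\sum_ir_ix_i},\qquad
\rs{\sum_ir_iBf_i}\lesssim\|B\|_{\g(\HH,X)}.
\end{equation}
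The norm of $\g^\theta(\R;X):=\g(H^{-\theta}(\R),X)$, $\theta\ge0$, is equivalent to $\|f\|_{\g(\R;X)}+\|(i\xi)^\theta\widehat f\|_{\g(\R;X)}$.

The \emph{multiplier theorem} states the following. If $Z$ is a UMD space and $M:E\to\mathscr L(X,Z)$ is strongly measurable with $\g$-bounded range, then multiplication by $M$ maps $\g(E;\HH,X)$ into $\g(E;\HH,Z)$, with norm at most the $\g$-bound.

\subsection{Sectorial operators}
Throughout, $A$ is sectorial of angle $<\pi/2$. As in \cite{NVW}, this includes that $A$ is injective and has dense domain and range, so $D:=\Dom(A)\cap\Ran(A)$ is dense. We write
\[
K(t)=\one_{(0,\infty)}(t)A^{\frac12}S(t),\qquad\varphi_j(z)=z^{j/2}e^{-z},\qquad\varphi=\varphi_5.
\]
For $x\in D$ we have $\|\varphi_j(tA)x\|\lesssim_{j,x}\min\{t,t^{-1}\}$ if $j\ge2$. Hence $Kx=\int_0^\infty\one_{(0,t)}\otimes A^{3/2}S(t)x\,dt$ converges absolutely in $\g(\R;X)$. If $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$, then $\|Kx\|_{\g(\R;X)}\eqsim\|x\|$ on $X$. The operator $1-\Delta$ on $L^q(\R^d;X)$, $1<q<\infty$, has a bounded $H^\infty$-calculus of angle $0$. See \cite[Chapter 10]{HNVW2} for both facts.

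\subsection{Stochastic integration}
Let $W_H$ be a cylindrical Brownian motion in a Hilbert space $H\ne\{0\}$. For a UMD space $Z$, $0<p<\infty$, and adapted $\Phi\in L^p(\Omega;\g(\R_+;H,Z))$, the stochastic integral has continuous paths and \cite{NVW07,CV}
\begin{equation}\label{eq:Ito}
\E\sup_{t\ge0}\Big\|\int_0^t\Phi\,dW_H\Big\|^p\eqsim\E\|\Phi\|^p_{\g(\R_+;H,Z)}.
\end{equation}
By a \emph{step process} we mean an adapted step process with values in $H\otimes\Dom(A^{1/2})$. Following \cite{NVW}, $A$ has stochastic maximal $\g$-regularity if \eqref{eq:SMR} holds for some $p\in(0,\infty)$ and all step processes $G$. We state all estimates for step processes. They extend by density to all adapted $G\in L^p(\Omega;\g(\R_+;H,X))$.

\section{Stochastic maximal $\g$-regularity}

Let $T_sf=f(\cdot-s)$. These operators form a strongly continuous group of isometries on $\g(\R;X)$. For a linear map $k:D\to\g(\R;X)$, let $[k]\in[0,\infty]$ be the least constant such that
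\[
\rs{\sum_nr_nT_{s_n}kx_n}\le[k]\,\rs{\sum_nr_nx_n}
\]
for all finite families $s_n\in\R$, $x_n\in D$. This quantity is subadditive, lower semicontinuous under pointwise convergence on $D$, and invariant under the dilations $f\mapsto b^{-1/2}f(\cdot/b)$. If it is finite, $k$ extends boundedly to $X$.

For $k\in\Z$ and $s\in\R$, let $I_k(s)$ be the dyadic interval $[i2^{-k},(i+1)2^{-k})$ containing $s$. Below, $(r_I')$ is a Rademacher family indexed by the dyadic intervals and independent of $(r_n)$.

\begin{theorem}[Characterisation]\label{thm:operator}
Let $A$ be sectorial of angle $<\pi/2$ on a UMD space $X$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $A$ has stochastic maximal $\g$-regularity.
\item[\rm(2)] $[K]<\infty$.
\item[\rm(3)] There is a constant $C$ such that for all $h>0$, finite $F\subseteq\Z$, and finite families $s_n\in\R$, $x_n\in X$,
\begin{equation}\label{eq:T}
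\rs{\sum_n\sum_{k\in F}r_n\,r'_{I_k(s_n)}\,\varphi(2^{-k}hA)x_n}\le C\rs{\sum_nr_nx_n}.
\end{equation}
\end{enumerate}
In this case \eqref{eq:SF} holds. Moreover, for all $p\in(0,\infty)$ and all step processes $G$, the process $U=S\diamond G$, extended by zero to $\R$, has the following properties:
\begin{enumerate}
\item[\rm(i)] (maximal regularity) The estimate \eqref{eq:SMR} holds.
\item[\rm(ii)] (space-time regularity) If $0\in\varrho(A)$ and $\theta\in[0,\frac12)$, then
\[
\|U\|_{L^p(\Omega;\g^\theta(\R;\Dom(A^{1/2-\theta})))}\lesssim\|G\|_{L^p(\Omega;\g(\R_+;H,X))}.
\]
\item[\rm(iii)] (trace estimate) Let $X_A$ be the completion of $X$ in the norm $\|Kx\|_{\g(\R;X)}$. Then a version of $U$ satisfies
\[
\|U\|_{L^p(\Omega;BUC(\R_+;X_A))}\lesssim\|G\|_{L^p(\Omega;\g(\R_+;H,X))}.
\]
If $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$, then $X_A=X$.
\end{enumerate}
\end{theorem}

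The following lemma takes over the role of the functional calculus.

\begin{lemma}\label{lem:SF}
Suppose that for all Hilbert spaces $\HH$ and all $B\in\HH\otimes D$,
\begin{equation}\label{eq:SFH}
\|t\mapsto K(t)B\|_{\g(\R_+;\HH,X)}\le C\|B\|_{\g(\HH,X)}.
\end{equation}
Then for all integers $j\ge1$, all $h>0$ and all $B\in\g(\HH,X)$,
\begin{equation}\label{eq:discrete}
\big\|(\varphi_j(2^{-k}hA)B)_{k\in\Z}\big\|_{\g(\Z;\HH,X)}\lesssim_{j,C}\|B\|_{\g(\HH,X)}.
\end{equation}
Moreover, the family $\{\mu A(\mu+A)^{-2}:\mu\in i\R\setminus\{0\}\}$ is $\g$-bounded.
\end{lemma}

\begin{proof}
By density, \eqref{eq:SFH} holds for all $B\in\g(\HH,X)$. Applying it $j$ times, we find that $A^{j/2}S(t_1+\dots+t_j)B$ has norm at most $C^j\|B\|$ in $\g(\R_+^j;\HH,X)$. The image of Lebesgue measure under $t_1+\dots+t_j$ is $t^{j-1}dt/(j-1)!$. Thus the ideal property gives
\begin{equation}\label{eq:iterate}
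\|t\mapsto\varphi_j(tA)B\|_{\g(\R_+,\frac{dt}t;\HH,X)}\le C^j\sqrt{(j-1)!}\,\|B\|.
\end{equation}
For $\Phi(u)=\varphi_j(2^{-u}hA)B$ we have
\[
\Phi(k)=\int_k^{k+1}\big(\Phi(u)+(u-k-1)\Phi'(u)\big)\,du.
\]
Since $z\varphi_j'=\frac j2\varphi_j-\varphi_{j+2}$, the estimate \eqref{eq:discrete} follows from \eqref{eq:iterate} and the ideal property.

For $w$ near $1$ we have $S(wt)=\sum_{l\ge0}\frac{(1-w)^l}{l!}(tA)^lS(t)$. Use \eqref{eq:iterate} with $j=2l+2$, and note that $\sqrt{(2l+1)!}\le\sqrt{2l+1}\,2^l\,l!$. This yields a small $\delta>0$ such that
\begin{equation}\label{eq:ray}
\|t\mapsto t^{\frac12}AS(wt)B\|_{\g(\R_+;\HH,X)}\lesssim\|B\|,\qquad w=e^{\pm i\delta}.
\end{equation}
For $\mu\in i(0,\infty)$ and $w=e^{-i\delta}$,
\[
\mu A(\mu+A)^{-2}=\int_0^\infty f_\mu(t)\,t^{\frac12}AS(wt)\,dt,\qquad f_\mu(t)=w^2\mu t^{\frac12}e^{-w\mu t},
\]
and $\|f_\mu\|_{L^2(\R_+)}=(2\sin\delta)^{-1}$. Take $B=\sum e_n\otimes x_n$ in \eqref{eq:ray} and test against the Bessel family $(f_{\mu_n}\otimes e_n)$. This proves the $\g$-boundedness on $i(0,\infty)$. For the other half-line use $w=e^{i\delta}$.
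\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
(2)$\Rightarrow$(1) and (i): Let $[k]<\infty$. By the multiplier theorem and \eqref{eq:Ito}, the process $M^k_t=\int_0^tT_skG(s)\,dW_H(s)$ is continuous in $\g(\R;X)$, and
\begin{equation}\label{eq:M}
\Big\|\sup_{t\ge0}\|M^k_t\|_{\g(\R;X)}\Big\|_{L^p(\Omega)}\lesssim[k]\,\|G\|_{L^p(\Omega;\g(\R_+;H,X))}.
\end{equation}
Condition (2) contains \eqref{eq:SF}. We have $M_\infty^K=A^{1/2}S\diamond G$, as one sees by applying the functionals $B\mapsto\langle Bf,x^*\rangle$ and the scalar stochastic Fubini theorem.

(1)$\Rightarrow$(2): By translation and continuity it suffices to consider distinct $s_n>0$. Take a unit vector $e\in H$, a small $\delta>0$, and
\[
G=\sum_n\delta^{-\frac12}\one_{(s_n,s_n+\delta]}\otimes e\otimes x_n.
\]
Its norm is $\|\sum\g_nx_n\|_{L^2}$. The $\g(\R;X)$-valued variable $A^{1/2}S\diamond G$ is Gaussian, so \eqref{eq:SMR} holds for it with $p=2$. Its conditional expectation with respect to the independent standard Gaussians $g_n=\delta^{-1/2}W_H(\one_{(s_n,s_n+\delta]}\otimes e)$ is
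\[
\sum_ng_n\,\frac1\delta\int_{s_n}^{s_n+\delta}T_sKx_n\,ds.
\]
Letting $\delta\downarrow0$ gives (2).

(2)$\Rightarrow$(3): By dilation invariance, $[K]$ is the same for $A$ and $hA$. We may therefore take $h=1$, and by density $x_n\in D$.

First we check \eqref{eq:SFH} with $C=[K]$. The functions $T_{nb}(\one_{(0,b)}Kx_n)$, $n=1,2,\dots$, have disjoint supports. Hence their sum, with any choice of signs, has the same norm as $\sum e_n\otimes\one_{(0,b)}Kx_n$. As $b\to\infty$ we have $\one_{(0,b)}Kx_n\to Kx_n$ in $\g(\R;X)$, and \eqref{eq:SFH} follows.

Fix $\beta\in C_{\rm c}^1(-1,2)$ with $\beta=1$ on $[0,1]$. For a dyadic interval $I=[a_I,b_I)$ put $\beta_I(t)=\beta((t-a_I)/|I|)$. Integrate the derivative of $t\mapsto\beta_I(t)S(t-s)x$ over $(s,\infty)$ and apply $\varphi(|I|A)$. With $B=\sum_nr_nT_{s_n}Kx_n$, viewed as an operator from $L^2(\R)$ to $X$, this gives
\[
\sum_nr_n\beta_I(s_n)\varphi(|I|A)x_n=\varphi_6(|I|A)B(|I|^{-\frac12}\beta_I)-\varphi_4(|I|A)B(|I|^{\frac12}\beta_I').
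\]
For each fixed length $|I|$, the families $(|I|^{-1/2}\beta_I)$ and $(|I|^{1/2}\beta_I')$ are Bessel with uniform constants, because their supports have bounded overlap. By \eqref{eq:Bessel} and \eqref{eq:discrete} with $\HH=L^2(\R)$,
\[
\rs{\sum_{k\in F}\sum_{|I|=2^{-k}}\sum_nr_nr_I'\beta_I(s_n)\varphi(|I|A)x_n}\lesssim\|B\|_{L^2}\le[K]\rs{\sum_nr_nx_n}.
\]
By \eqref{eq:triangle} we may insert the factor $\one_I(s_n)=\one_{\{a_I\le s_n\}}-\one_{\{b_I\le s_n\}}$ on the left. Since $\one_I\beta_I=\one_I$, this is \eqref{eq:T}.

(3)$\Rightarrow$(2): We recover $K$ by averaging over dyadic grids, in the spirit of Petermichl's representation of the Hilbert transform \cite{Pe}. Let $I^{(i)}$ be the $i$-th dyadic ancestor of $I$, and put
\[
u_I=|I|^{-\frac12}\one_{I+|I|},\qquad\psi_I=u_I-2^{-\frac12}u_{I^{(1)}},\qquad\text{so that}\quad u_I=\sum_{i\ge0}2^{-i/2}\psi_{I^{(i)}}.
\]
The step function $\psi_I$ has mean zero and at most four jumps. It is bounded by $|I|^{-1/2}$ and supported in $[a_I,a_I+4|I|]$. For $|J|\le|I|$ we thus have $|\langle\psi_I,\psi_J\rangle|\le4(|J|/|I|)^{1/2}$, and the product vanishes unless $[a_J,a_J+4|J|]$ contains a jump of $\psi_I$. So each interval interacts with boundedly many intervals of any given length. By Schur's test, $(\psi_I)$ is a Bessel family.

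Fix $m\ge1$ and $h>0$, and define $V_s:X\to\g(\R;X)$ by
\[
V_sx=\sum_{|k|\le m}u_{I_k(s)}\otimes\varphi(2^{-k}hA)x=\sum_{i\ge0}2^{-i/2}\sum_{|k|\le m}\psi_{I_{k-i}(s)}\otimes\varphi(2^{-k}hA)x.
\]
Apply \eqref{eq:Bessel} and \eqref{eq:T}, with $2^{-i}h$ in place of $h$, to the $i$-th term. It follows that $\{V_s:s\in\R\}$ is $R$-bounded, uniformly in $m$ and $h$.

Let $\Lambda(t)=(1-|t-1|)_+$ and $\Lambda_b=b^{-1/2}\Lambda(\cdot/b)$. For $|k|\le m$, the proportion of $a\in[0,2^m]$ with $t+a\in I_k(s+a)+2^{-k}$ is $\Lambda(2^k(t-s))$. Therefore
\[
2^{-m}\int_0^{2^m}T_{-a}V_{s+a}x\,da=T_s\sum_{|k|\le m}\Lambda_{2^{-k}}\otimes\varphi(2^{-k}hA)x.
\]
After a dilation we obtain $\big[\sum_{|k|\le m}\Lambda_{2^{-k}b}\otimes\varphi(2^{-k}hA)\big]\lesssim1$, uniformly in $m$, $b$ and $h$. Take $b=2^{-i}h$, integrate over $h\in[1,2]$ against $dh/h$, and let $m\to\infty$. Then
\[
\sup_{i\ge0}\,[k_i]<\infty,\qquad k_ix:=\int_0^\infty\Lambda_{2^{-i}h}\otimes\varphi(hA)x\,\frac{dh}h,
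\]
where the integral converges absolutely for $x\in D$. Finally, $\sum_{i\ge0}\Lambda(2^it)=(2-t)_+$ for $t>0$. Hence, for $t>0$,
\[
\sum_{i\ge0}2^{-i/2}(k_ix)(t)=\int_0^\infty(2h-t)_+A^{\frac52}S(h)x\,dh=2K(t/2)x.
\]
Both sides vanish for $t<0$, so $[K]<\infty$.

(ii): We may assume that $\theta>0$. If $m$ is the Fourier transform of $k$, write $[m]=[k]$. With $\mu=i\xi$ and $\lambda>0$, let
\[
m_\lambda(\xi)=A^{\frac12}(\lambda\mu+A)^{-1},\qquad n_\lambda(\xi)=\mu(\lambda\mu+A)^{-1}m_1(\xi).
\]
Then $m_1=\widehat K$, and $[m_\lambda]=\lambda^{-1/2}[K]$ by dilation. We have the identities
\[
(\lambda-1)n_\lambda=m_1-m_\lambda,\qquad
\lambda n_\lambda=2n_2-\int_\lambda^2\rho\mu A(\rho\mu+A)^{-2}\,m_1\,\frac{d\rho}\rho.
\]
Use the first for $\lambda\notin(\frac12,2)$. For the remaining $\lambda$ use the second, with Lemma \ref{lem:SF} and the multiplier theorem. This gives $[n_\lambda]\lesssim\lambda^{-1/2}(1+\lambda)^{-1/2}$. By Balakrishnan's formula,
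\[
(i\xi)^\theta A^{-\theta}\widehat K(\xi)=\frac{\sin\pi\theta}\pi\int_0^\infty\lambda^{-\theta}n_\lambda(\xi)\,d\lambda.
\]
As $0<\theta<\frac12$, this is the Fourier transform of a map $k$ with $[k]<\infty$. Put $f=A^{1/2-\theta}U$. Then $f=A^{-\theta}M^K_\infty$, and $(i\xi)^\theta\widehat f$ is the Fourier transform of $M^k_\infty$. Now apply \eqref{eq:M}.

(iii): This is a form of the dilation argument used in \cite{VW}. The semigroup law gives $KU(t)=\one_{\R_+}T_{-t}M_t^K$ almost surely, for each $t\ge0$. The right-hand side is continuous in $t$, tends to zero as $t\to\infty$, and has norm at most $\|M_t^K\|$. The estimate follows from \eqref{eq:M}.
\end{proof}

\section{The tree contraction property and the heat equation}

\subsection{The exact geometric hypothesis}
A \emph{nest} on a finite set $N$ is a sequence $\PP_1,\dots,\PP_m$ of partitions of $N$ such that every cell of $\PP_{k+1}$ is contained in a cell of $\PP_k$. The cell of $\PP_k$ containing $n$ is denoted by $P_k(n)$. The signs $r'_{k,P}$ are independent for distinct pairs $(k,P)$.

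\begin{definition}
A Banach space $X$ has the \emph{tree contraction property}, or \emph{property $(\tau)$}, if there is a constant $C$ such that \eqref{eq:tau} holds for all nests and all $x_{nk}\in X$.
\end{definition}

We have
\[
(\alpha)\ \Longrightarrow\ (\tau)\ \Longrightarrow\ (\alpha^+).
\]
Indeed, under $(\alpha)$ both sides of \eqref{eq:tau} are equivalent to $\|\sum r_{nk}x_{nk}\|_{L^2}$, and $(\alpha^+)$ is the case of partitions into singletons. Property $(\tau)$ passes to closed subspaces. By the Kahane--Khintchine inequalities and Fubini's theorem, it also passes from $X$ to $L^q(\mu;X)$ for $1\le q<\infty$.

\begin{theorem}\label{thm:space}
Let $X$ be a UMD space, $q\in(1,\infty)$ and $d\ge1$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $X$ has property $(\tau)$.
\item[\rm(2)] On every closed subspace of a space $L^q(\mu;X)$, and in particular on $X$, a sectorial operator of angle $<\pi/2$ has stochastic maximal $\g$-regularity if and only if it satisfies \eqref{eq:SF}.
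\item[\rm(3)] Every operator on $L^q(\R^d;X)$ with a bounded $H^\infty$-calculus of angle $<\pi/2$ has stochastic maximal $\g$-regularity.
\item[\rm(4)] The operator $1-\Delta$ on $L^q(\R^d;X)$ has stochastic maximal $\g$-regularity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): The subspace is UMD and has $(\tau)$, so it suffices to treat $X$ itself. The necessity of \eqref{eq:SF} is part of Theorem \ref{thm:operator}. Conversely, $(\alpha^+)$ and \eqref{eq:SF} give
\[
\Big\|\sum_ne_n\otimes Kx_n\Big\|_{\g(\R_+;\ell^2,X)}\lesssim\rs{\sum_nr_nKx_n}\lesssim\rs{\sum_nr_nx_n},
\]
which is \eqref{eq:SFH}. By Lemma \ref{lem:SF}, $\|\sum_{k\in F}r_k'\varphi(2^{-k}hA)x\|_{L^2}\lesssim\|x\|$. Apply this to $x=\sum r_nx_n$, and use \eqref{eq:tau} for the nest which groups the indices $n$ according to $I_k(s_n)$. We obtain \eqref{eq:T}.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from the facts recalled in Section 2.2.

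(4)$\Rightarrow$(1): We test on plane waves; compare the treatment of the $L^p$-problem in \cite{LNVW}. Fix a nest on $N$ and vectors $x_{nk}\in X$. Choose $L\ge1$ with $2^L\ge|N|$, and label the cells of each $\PP_k$ by distinct binary words of length $L$. Let the binary digits of $s_n\in[0,1)$ be the concatenated labels of $P_1(n),\dots,P_m(n)$. Then $I_{kL}(s_n)=I_{kL}(s_{n'})$ if and only if $P_k(n)=P_k(n')$.

Choose rationally independent $\nu_1,\dots,\nu_m$ with $\lambda_j:=1+\nu_j^2\in[2^{jL},2^{jL+1}]$. Take $\phi\in C_{\rm c}^\infty(\R^d)$ with $\|\phi\|_q=1$, and put $c_j^\e(y)=\e^{d/q}\phi(\e y)\cos(\nu_jy_1)$. For $A=1-\Delta$, the operator $\varphi(tA)$ is convolution with an even Schwartz function. It follows that
\[
\lim_{\e\downarrow0}\|\varphi(tA)c_j^\e-\varphi(t\lambda_j)c_j^\e\|_q=0.
\]
Let $c_j=\cos\vartheta_j$, with independent uniformly distributed angles $\vartheta_j$. For all $z_j\in X$,
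\[
\lim_{\e\downarrow0}\Big\|\sum_jc_j^\e z_j\Big\|_{L^q(\R^d;X)}^q=\E\Big\|\sum_jc_jz_j\Big\|^q.
\]
To see this, approximate $\|\sum c_jz_j\|^q$ uniformly by trigonometric polynomials in $\vartheta$ and use the Riemann--Lebesgue lemma.

Now apply \eqref{eq:T} with $h=1$ and $F=\{L,2L,\dots,mL\}$ to the vectors $\sum_jc_j^\e x_{nj}$, and let $\e\downarrow0$. With the Kahane--Khintchine inequalities this gives
\[
\rs{\sum_{n,k,j}r_nr'_{k,P_k(n)}c_j\varphi(2^{-kL}\lambda_j)x_{nj}}\lesssim\rs{\sum_{n,j}r_nc_jx_{nj}}.
\]
The left-hand side does not change if $r'_{k,P}$ and $c_j$ are replaced by $\epsilon_kr'_{k,P}$ and $\epsilon_jc_j$, where $\epsilon_k=\pm1$. Averaging over these signs removes the terms with $j\ne k$. We have $\varphi(2^{-kL}\lambda_k)\ge e^{-1}$, $|c_j|\le1$ and $\E|c_j|=2/\pi$. Therefore the contraction principle and Jensen's inequality yield \eqref{eq:tau}.
\end{proof}

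\subsection{Noncommutative $L^q$-spaces}

\begin{proposition}\label{prop:NC}
Let $\mathcal M$ be a semifinite von Neumann algebra. Then $L^q(\mathcal M)$ has $(\tau)$ for $2\le q<\infty$. The Schatten class $S^q$ fails $(\tau)$ for $1<q<2$.
\end{proposition}

\begin{proof}
Let $q\ge2$. We use two known results. The noncommutative Khintchine inequality \cite{LPP} states that
\[
\Big(\E\Big\|\sum_ir_iy_i\Big\|_q^q\Big)^{2/q}\eqsim\Big\|\sum_iy_i^*y_i\Big\|_{q/2}+\Big\|\sum_iy_iy_i^*\Big\|_{q/2}.
\]
Junge's dual Doob inequality \cite{Ju} states that $\|\sum\E_ka_k\|_{q/2}\lesssim\|\sum a_k\|_{q/2}$ for positive $a_k$ and a finite monotone sequence of trace preserving conditional expectations $\E_k$.

Put $f_k=\sum_nr_nx_{nk}$ and $y_{k,P}=\sum_{n\in P}r_nx_{nk}$. Let $\E_k$ be the average over those sign changes of $(r_n)$ which are constant on the cells of $\PP_k$. These are monotone conditional expectations on $L^\infty(\{\pm1\}^N)\otimes\mathcal M$, and
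\[
\E_k(f_k^*f_k)=\sum_{P\in\PP_k}y_{k,P}^*y_{k,P},\qquad\E_k(f_kf_k^*)=\sum_{P\in\PP_k}y_{k,P}y_{k,P}^*.
\]
The two sums in \eqref{eq:tau} are $\sum r'_{k,P}y_{k,P}$ and $\sum r_k'f_k$. Apply the Khintchine inequality in the variables $r'$ to both, integrate the $q$-th powers over $r$, and use Junge's inequality. This proves \eqref{eq:tau}.

Let $1<q<2$. Take partitions into singletons and the matrix units $x_{nk}=e_{nk}$, $1\le n,k\le m$. The norm on the right of \eqref{eq:tau} equals $m$. By the Khintchine inequality, an $m\times m$ matrix of independent signs has mean square norm $\lesssim m^{1/2+1/q'}$ in $S^{q'}$. By duality the left-hand side is $\gtrsim m^{1/2+1/q}$.
\end{proof}

The spaces $L^q(\mathcal M)$ are UMD for $1<q<\infty$, so we obtain the following.

\begin{corollary}
Let $q,r\in(1,\infty)$. If $q\ge2$, a sectorial operator of angle $<\pi/2$ on $L^r(\mu;L^q(\mathcal M))$ has stochastic maximal $\g$-regularity if and only if it satisfies \eqref{eq:SF}. The operator $1-\Delta$ on $L^r(\R^d;S^q)$ has stochastic maximal $\g$-regularity if and only if $q\ge2$.
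\end{corollary}

\section{A counterexample with type $2$}

\begin{theorem}\label{thm:counter}
There is a separable UMD space $X$ of type $2$ which fails $(\tau)$.
\end{theorem}

For this space, $L^2(\R^d;X)$ is UMD and has type $2$, hence $(\alpha^+)$. On it, $1-\Delta$ has a bounded $H^\infty$-calculus of angle $0$ and satisfies \eqref{eq:SFH}, but fails stochastic maximal $\g$-regularity. Thus $(\tau)$ cannot be replaced by $(\alpha^+)$ in Theorem \ref{thm:space}, and \eqref{eq:T} cannot be replaced by \eqref{eq:SFH} in Theorem \ref{thm:operator}.

The norm will be built from a quadratic map with values in a Hilbert space. This map vanishes on the arrays $(r_nr_k')$, but is large on the arrays $(r_nr'_{k,P_k(n)})$. The main point is to make it almost positive, which provides a Cauchy--Schwarz inequality.

\subsection{Two lemmas}

\begin{lemma}\label{lem:quadratic}
Let $Y$ be a finite-dimensional normed space, $\HH$ a Hilbert space, and $Q:Y\times Y\to\HH$ a symmetric bilinear map. Put $\rho(v)=\|Q(v,v)\|^{1/2}+\|v\|_Y$ and suppose that
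\begin{equation}\label{eq:CS}
\|Q(v,w)\|\le c\,\rho(v)\rho(w),\qquad v,w\in Y.
\end{equation}
Then $\rho$ is $(1+\sqrt c)$-equivalent to a norm whose type $2$ and UMD constants are bounded in terms of $c$ and the type $2$ and UMD constants of $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:CS}, $\rho(\sum v_i)\le(1+\sqrt c)\sum\rho(v_i)$. Hence $\inf\{\sum\rho(v_i):v=\sum v_i\}$ is a norm which is $(1+\sqrt c)$-equivalent to $\rho$. For $V=\sum r_iv_i$, orthogonality gives
\[
\E\|Q(V,V)\|^2=\Big\|\sum_iQ(v_i,v_i)\Big\|^2+4\sum_{i<j}\|Q(v_i,v_j)\|^2\le(1+2c^2)\Big(\sum_i\rho(v_i)^2\Big)^2.
\]
This proves the assertion on type $2$.

For UMD we adapt the classical proof of Burkholder's inequality in $L^4$. It suffices to consider Paley--Walsh martingales \cite[Section 4.2]{HNVW1}. Let $f=\sum r_kx_k$, where $x_k$ is a function of $r_1,\dots,r_{k-1}$, and let $f_k$ be the partial sums. Put $\tilde f=\sum r_k'x_k$, $a=\|\rho(f)\|_{L^4}$ and $b=\|\rho(\tilde f)\|_{L^4}$. Changing the signs of the $x_k$ does not change $b$, so it is enough to prove $a\eqsim b$.

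The terms in $Q(f,x_k)=Q(f_{k-1},x_k)+\sum_{j\ge k}r_jQ(x_j,x_k)$ are orthogonal. Therefore
\[
\sum_k\|Q(f_{k-1},x_k)\|_{L^2}^2+\sum_k\sum_{j\ge k}\|Q(x_j,x_k)\|_{L^2}^2=\|Q(f,\tilde f)\|_{L^2}^2\le(cab)^2.
\]
It follows that
\[
Q(f,f)-Q(\tilde f,\tilde f)=2\sum_kr_kQ(f_{k-1},x_k)-2\sum_{j>k}r_j'r_k'Q(x_j,x_k)
\]
has $L^2$-norm at most $4cab$. By the decoupling inequality \cite[Section 4.4]{HNVW1}, the norms of $f$ and $\tilde f$ in $L^4(\Omega;Y)$ agree up to a factor $C_Y$ which depends only on the UMD constant of $Y$. Hence $a\le(b^2+4cab)^{1/2}+C_Yb$, and the same holds with $a$ and $b$ interchanged. Thus $a\eqsim b$.
\end{proof}

Random increasing sequences whose subsets are almost indistinguishable were constructed by Jakobsen, S\o rensen and Conitzer \cite{JSC}. We include a short proof of the version we need.

\begin{lemma}\label{lem:Ramsey}
For all $M\ge3$ and $\eta>0$ there are an integer $m$ and random integers $1\le t_1<\dots<t_M\le m$ such that
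\[
|\E F(t_a,t_b,t_c)-\E F(t_1,t_2,t_3)|\le\eta
\]
for all $a<b<c$ and all functions $F$ with values in $[-1,1]$.
\end{lemma}

\begin{proof}
For a law $\mu$ of increasing $M$-tuples in $\{1,\dots,m\}$ and a family $\mathbf F=(F_{abc})$ of $[-1,1]$-valued functions, put
\[
\Psi(\mu,\mathbf F)=\sum_{a<b<c}\E_\mu\big(F_{abc}(t_a,t_b,t_c)-F_{abc}(t_1,t_2,t_3)\big).
\]
Given $\mathbf F$, colour each triple by the values of all $F_{abc}$ on it, rounded down to multiples of $\eta/M^3$. The number of colours depends only on $M$ and $\eta$. If $m$ is large in terms of $M$ and $\eta$, Ramsey's theorem gives a monochromatic $M$-set. Its point mass $\mu$ satisfies $\Psi(\mu,\mathbf F)\le\eta$. By the minimax theorem, a single $\mu$ satisfies this for all $\mathbf F$. Now take one $F_{abc}$ equal to $\pm F$ and the others zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
For each integer $J\ge1$ we construct a finite-dimensional space $X_J$ whose type $2$ and UMD constants are bounded independently of $J$, and whose constant in \eqref{eq:tau} is $\gtrsim J^{1/12}$. The $\ell^2$-sum of these spaces is then the required space.

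\smallskip
\emph{Step 1: The quadratic map.}
Let $\ell=16J4^J$. Apply Lemma \ref{lem:Ramsey} with $M=(J+1)\ell+J$ and $\eta=1/\ell$. Divide the random sequence, in its order, into blocks $B_k$ of size $\ell$ and single points $s_k$:
\[
B_0<s_1<B_1<\dots<s_J<B_J.
\]
Let $N=\{0,1\}^m$, and for $1\le t\le m$ let $\PP_t$ be the partition of $N$ according to the first $t$ digits.

For $\sigma\in\{0,1\}^J$ define a random point $n_\sigma\in N$ as follows. Its $t$-th digit is $\zeta(t,\sigma_1,\dots,\sigma_i)$, where $i$ is the number of points $s_k$ smaller than $t$. Here the $\zeta(\cdot)$ are independent fair bits, independent of the random sequence. Conditionally on that sequence, each $n_\sigma$ is uniform on $N$, and:
\begin{enumerate}
\item[$(*)$] if $\sigma$ and $\sigma'$ first differ in place $j$, then $n_\sigma$ and $n_{\sigma'}$ share their first $s_j$ digits, and their remaining digits are independent.
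\end{enumerate}

Let $Y$ be the vector space of real functions $v=(v_t(n))$ on $\{1,\dots,m\}\times N$. Put
\[
\|v\|_p^p=\sum_{t=1}^m\Big(\frac{\P(t\in B_0\cup B_J)}\ell+\frac1m\Big)\,2^{-m}\sum_{n\in N}|v_t(n)|^p.
\]
This is the $L^p$-norm for a measure of total mass $3$. For $v\in Y$ and $0\le k\le J$, define the random positive semidefinite matrix $a_k$ by
\[
a_k(\sigma,\sigma')=\frac1{2^J\ell}\sum_{t\in B_k}v_t(n_\sigma)v_t(n_{\sigma'}),\qquad\sigma,\sigma'\in\{0,1\}^J.
\]
Let $\pi_k$ be the block diagonal truncation which keeps the $2^{2J-k}$ entries for which $\sigma$ and $\sigma'$ agree in the first $k$ places.

Let $\HH$ be the Hilbert space of random tuples $c=(c_k)_{k=0}^{J-1}$ of symmetric matrices, with $\|c\|^2=\frac1J\sum_k\E\|c_k\|_{\rm HS}^2$. We write $c=c_+-c_-$ for the decomposition into spectral positive and negative parts. Note that $\|c_-\|$ is the distance from $c$ to the positive semidefinite cone. Define $Q:Y\times Y\to\HH$ by polarising
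\[
Q(v,v)=\big(2^{k/2}\pi_k(a_0-a_J)\big)_{k=0}^{J-1}.
\]
By H\"older's inequality, each entry of the polarised versions of $a_0$ and $a_J$ has $L^2$-norm at most $2^{-J}\|v\|_4\|w\|_4$. Counting entries gives
\begin{equation}\label{eq:L4}
\|Q(v,w)\|\le2\|v\|_4\|w\|_4.
\end{equation}

\smallskip
\emph{Step 2: The matrices $a_0$ and $a_J$ almost determine $a_k$.}
Let $|v|\le1$ and $0\le k<J$. Put $d_k=a_k-a_J-\pi_k(a_0-a_J)$. We claim that
\begin{equation}\label{eq:error}
\E\|d_k\|_{\rm HS}^2\le8/\ell.
\end{equation}
As $d_0=0$, let $k\ge1$. Fix $\sigma,\sigma'$. Let $j$ be the first place where they differ, with $j=J$ if $\sigma=\sigma'$. If $j>k$, the entry of $d_k$ is that of $a_k-a_0$, and $B_0,B_k$ both lie to the left of $s_j$. If $j\le k$, it is that of $a_k-a_J$, and $B_k,B_J$ both lie to the right of $s_j$. In either case
\[
2^Jd_k(\sigma,\sigma')=\frac1\ell\sum_i\epsilon_i\,v_{t_i}(n_\sigma)v_{t_i}(n_{\sigma'}).
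\]
Here $i$ runs through $2\ell$ fixed positions on one side of the position of $s_j$, and the signs $\epsilon_i$ have sum zero. By $(*)$, the second moment of this expression is
\[
\frac1{\ell^2}\sum_{i,i'}\epsilon_i\epsilon_{i'}\,\E F(s_j,t_i,t_{i'}),
\]
where $F$ takes values in $[-1,1]$, is symmetric in its last two arguments, and does not depend on $i,i'$. (If $\sigma=\sigma'$, it does not depend on its first argument either.) By Lemma \ref{lem:Ramsey}, the expectations with $i\ne i'$ all lie within $\eta$ of one number in $[-1,1]$. Since $\sum_{i\ne i'}\epsilon_i\epsilon_{i'}=-2\ell$, the second moment is at most $\ell^{-2}(2\ell+2\ell+4\ell^2\eta)=8/\ell$. Summing over the $4^J$ entries proves \eqref{eq:error}.

\smallskip
\emph{Step 3: Almost positivity.}
Still assuming $|v|\le1$, put $c_k=\pi_k(a_0-a_J)$. Each diagonal block of $\pi_ka_J$ has trace at most $2^{-k}$, and $a_0,a_k\ge0$. Hence, in the order of symmetric matrices,
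\[
-c_k\le\pi_ka_J\le2^{-k}I,\qquad-c_k=a_J-a_k+d_k\le a_J+\|d_k\|_{\rm HS}\,I.
\]
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $a_J$, so that $\sum\lambda_i\le1$. By Weyl's monotonicity principle, the $i$-th largest eigenvalue of $-c_k$ is at most $\min\{\lambda_i,2^{-k}\}+\|d_k\|_{\rm HS}$. Thus
\[
\|(c_k)_-\|_{\rm HS}^2\le2\sum_i\min\{\lambda_i,2^{-k}\}^2+2^{J+1}\|d_k\|_{\rm HS}^2.
\]
Summing two geometric series shows that $\sum_k2^k\min\{\lambda,2^{-k}\}^2\le4\lambda$ for $\lambda\ge0$. With \eqref{eq:error} we obtain
\[
\|Q(v,v)_-\|^2\le\frac8J+\frac{16\cdot4^J}\ell=\frac9J\qquad\text{if }|v|\le1.
\]

Now suppose only that $\|v\|_8\le1$. Let $b=J^{1/6}$ and $v'=v\one_{\{|v|\le b\}}$. Then $\|v-v'\|_4\le1/b$ and $\|v+v'\|_4\le4$. By \eqref{eq:L4}, $Q(v,v)-Q(v',v')=Q(v+v',v-v')$ has norm at most $8/b$. Hence
\[
\|Q(v,v)_-\|\le3b^2J^{-1/2}+8/b=11J^{-1/6}.
\]
We give $Y$ the norm $\|v\|_Y=4J^{-1/12}\|v\|_8$. By homogeneity,
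\begin{equation}\label{eq:almost}
\|Q(v,v)_-\|\le\|v\|_Y^2,\qquad v\in Y.
\end{equation}

\smallskip
\emph{Step 4: The norm.}
Let $\rho$ be as in Lemma \ref{lem:quadratic} and suppose that $\rho(v),\rho(w)\le1$. Put $P=Q(v+w,v+w)$ and $P'=Q(v-w,v-w)$. Then $\|P+P'\|\le4$, and $\|P_-\|,\|P'_-\|\le4$ by \eqref{eq:almost}. Positive semidefinite matrices have nonnegative inner product, so
\[
\|P_+-P'_+\|\le\|P_++P'_+\|\le12.
\]
Therefore $4\|Q(v,w)\|=\|P-P'\|\le20$, which is \eqref{eq:CS} with $c=5$. Let $X_J$ be $Y$ with the norm given by Lemma \ref{lem:quadratic}. Since $Y$ is isometric to an $L^8$-space, the type $2$ and UMD constants of $X_J$ are bounded independently of $J$.

\smallskip
\emph{Step 5: Failure of \eqref{eq:tau}.}
Let $x_{nt}\in X_J$ be the indicator of the point $(t,n)$. The sum on the right of \eqref{eq:tau} is the function $v_t(n)=r_nr_t'$. For this function $a_0=a_J$. Hence $Q(v,v)=0$ and $\rho(v)\le8J^{-1/12}$.

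The sum on the left is $w_t(n)=r_nr'_{t,P_t(n)}$. Let $\sigma\ne\sigma'$. By $(*)$, the cells $P_t(n_\sigma)$ and $P_t(n_{\sigma'})$ coincide for $t\in B_0$. For $t\in B_J$ they coincide with conditional probability at most $\frac12$. For the matrices associated with $w$, the variable
\[
2^Jr_{n_\sigma}r_{n_{\sigma'}}(a_0-a_J)(\sigma,\sigma')=1-\frac1\ell\sum_{t\in B_J}r'_{t,P_t(n_\sigma)}r'_{t,P_t(n_{\sigma'})}
\]
therefore has mean at least $\frac12$, and second moment at least $\frac14$. For $k<J$, the truncation $\pi_k$ keeps at least $2^{2J-k-1}$ off-diagonal entries. Consequently
\[
\E\rho(w)^4\ge\E\|Q(w,w)\|^2\ge\tfrac18.
\]
By the Kahane--Khintchine inequalities in $X_J$, the constant in \eqref{eq:tau} is $\gtrsim J^{1/12}$. \qed

\section{Comparison}

The table compares Theorems \ref{thm:operator} and \ref{thm:space} with \cite[Theorem 4.4]{NVW}. In both columns $X$ is a UMD space.

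\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
& \cite{NVW} & this paper\\ \hline
space & property $(\alpha)$ & property $(\tau)$, necessary for $1-\Delta$\\ \hline
operator & bounded $H^\infty$-calculus & \eqref{eq:SF}, necessary and sufficient\\ \hline
Schatten classes $S^q$ & $q=2$ & $2\le q<\infty$, sharp\\ \hline
general UMD spaces & no criterion & \eqref{eq:T}, necessary and sufficient\\ \hline
\end{tabular}
\end{center}
\medskip

Under the hypotheses of \cite{NVW} we recover the upper estimates of that theorem. It also contains reverse estimates, which we do not claim in the present generality. Without a lower square function estimate, our trace estimate takes place in $X_A$, which may be larger than $X$.

Theorem \ref{thm:space} is the analogue for $\g$-regularity of a result in \cite{LNVW}. There it is shown, for UMD spaces of type $2$ and $p,q>2$, that the Laplacian on $L^q(\R^d;X)$ has stochastic maximal $L^p$-regularity if and only if $X$ satisfies an $R$-boundedness condition $(S_p)$. That paper also uses the triangular contraction property to pass to interval kernels. The conditions $(S_p)$ and $(\tau)$ are different: $\ell^2(\ell^4)$ fails the first and has the second. Finally, the last assertion of Lemma \ref{lem:SF} is a form of almost $\g$-sectoriality. A derivation of almost $\g$-sectoriality from a single square function estimate is given in the recent preprint \cite{New}, and we claim no novelty for that step.

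\end{document}
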